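\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\fR}{\mathfrak R}
\newcommand{\wh}{\widehat}
\newcommand{\ok}{\overline\kappa}
\newcommand{\oT}{\overline T}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\ep}{\epsilon}

\title{Sharp minimax rates for the Wasserstein distance between sparse mixing measures in topic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the Wasserstein distance between the mixing measures of two documents in a topic model with $n$ documents of length $N$, $p$ words and $K$ topics. The weights are $\tau$-sparse, and the topic matrix has restricted condition number at least $\kappa$. Bing, Bunea and Niles-Weed proved a minimax lower bound of order $\kappa^2\sqrt{\tau/(N\log^2\tau)}+\sqrt{pK/(nN\log^2p)}$. We raise it to
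\[
\frac1\kappa\sqrt{\frac{\tau\log(eK/\tau)}{N}}+\sqrt{\frac{pK\log p}{nN}},
\]
truncated at one, when $K\ge\tau\log^4\tau$ and the documents are not too long; $N\le p$ suffices. The bound holds for every ground metric that is bi-Lipschitz equivalent to total variation. We match it, up to a constant, on an explicit class in which both the topics and the weights are unknown, provided the second term is small relative to $\kappa$. In this range the logarithms therefore belong in the numerators, and the logarithmic saving familiar from nonsmooth functional estimation is not available. For all other $\tau\ge3$ and $N$ we also improve the earlier bound, but we do not determine the rate.
\end{abstract}

\section{Introduction}

This paper asks how accurately the Wasserstein distance between two mixing measures can be estimated in a sparse topic model.

Comparing mixtures through this distance goes back to Nguyen \cite{Ngu}, and Bing, Bunea, Strimas-Mackey and Wegkamp \cite{BBSW} used it to compare documents. Bing, Bunea and Niles-Weed \cite{BBN} characterized it axiomatically and proved the first minimax lower bound for its estimation in topic models. We know of no later improvement of that bound. It differs from the upper bound of \cite{BBSW} by powers of logarithms and of a condition number, which leaves two questions:\\
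(i) Can the distance be estimated faster than the plug-in rate by a logarithmic factor, as the total variation distance between discrete distributions can \cite{JHW}?\\
(ii) How does the risk depend on the conditioning of the topic matrix?

We answer both for sparsity levels up to $K/\log^4K$. The next section gives the background and summarizes the results. They are stated in Section~\ref{sec:main} and proved in the appendices.

\section{Our contributions}

\subsection{Background on topic models}

Write $\Delta_p$ for the probability simplex in $\RR^p$. We observe independent count vectors
\[
Y^{(i)}\sim\mathrm{Multinomial}_p(N,A\alpha^{(i)}),\qquad i\in[n].
\]
The columns $A_1,\dots,A_K\in\Delta_p$ of $A$ are the topics, and the columns $\alpha^{(i)}\in\Delta_K$ of $T$ are the weights of the documents. Document $i$ has mixing measure $\balpha^{(i)}=\sum_k\alpha^{(i)}_k\delta_{A_k}$. The target is the $1$-Wasserstein distance
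\[
W=W(\balpha^{(1)},\balpha^{(2)};d),
\]
where $d$ is a metric on $\Delta_p$ that is bi-Lipschitz equivalent to total variation. After rescaling $d$, this means
\begin{equation}\label{lip}
\|u-v\|_1\le2d(u,v)\le\Lambda\|u-v\|_1,\qquad u,v\in\Delta_p .
\end{equation}
Throughout, the constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on $\Lambda$.

Suppose the weights have at most $\tau$ nonzero entries, and let $\ok_\tau$ be the restricted condition number recalled in Section~\ref{sec:spaces}. For $\tau\le cN$ and $pK\le cnN$, Theorem 3 of \cite{BBN} bounds the minimax risk from below by a multiple of
\begin{equation}\label{old}
\ok_\tau^{\,2}\sqrt{\frac{\tau}{N\log^2\tau}}+\sqrt{\frac{pK}{nN\log^2p}} .
\end{equation}
Under further regularity conditions, the risk of a plug-in estimator is at most a multiple of
\begin{equation}\label{oldup}
\frac1{\ok_\tau}\sqrt{\frac{\tau\log(n\vee p\vee N)}{N}}+\frac1{\ok_\tau^{\,2}}\sqrt{\frac{pK\log(n\vee p\vee N)}{nN}} ;
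\end{equation}
see \cite{BBSW} and \cite[Theorem 2]{BBN}. Our results are expressed through
\[
\delta=\sqrt{\frac{\tau\log(eK/\tau)}{N}},\qquad \eta=\sqrt{\frac{pK\log p}{nN}} .
\]

\subsection{Lower bounds for the distance between mixing measures}

Our main result, Theorem~\ref{thm:lower}, replaces \eqref{old} by $1\wedge(\delta/\kappa+\eta)$ over topic matrices with condition number at least $\kappa$. The first term grows by a factor $\kappa^{-3}\log\tau\sqrt{\log(eK/\tau)}$ and the second by a factor $\log^{3/2}p$.

The range of sparsities is unusual. For the $\ell_1$ norm of a $\tau$-sparse Gaussian mean in $\RR^K$, a logarithmic loss occurs only below $\tau\asymp\sqrt K$, and above that level it turns into a logarithmic gain \cite{CCT}. For the Wasserstein distance the loss persists up to $\tau=K/\log^4K$. To show this, we arrange the topics in small clusters, so that $W$ is governed by the number of active topics in each cluster. Every active topic is too faint to be located, and the numbers of active topics are drawn from two laws with matching moments.

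The term $\eta$ has a different source. A topic may have many rare words that are almost anchor words, and a single one that is truly an anchor. The search for that word costs $\sqrt{\log p}$, and we show that the resulting uncertainty about the factorization is passed on to $W$.

\subsection{Matching upper bounds}

The least favorable parameters need not satisfy the regularity conditions behind \eqref{oldup}. We therefore prove upper bounds on the same class as the lower bounds. Theorem~\ref{thm:upper} gives the rate $\delta/\kappa+\eta$, with no condition number in the second term, and Corollary~\ref{cor} records the resulting minimax rate. The estimators are of minimum distance type. We make no claim about their computational cost.

\section{Optimal estimation of the Wasserstein distance between mixing measures in topic models}\label{sec:main}

\subsection{Identifiability conditions and parameter spaces}\label{sec:spaces}

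Word $j$ is an anchor word of topic $k$ if $A_{jk}$ is the only nonzero entry of row $j$. Let $\Theta_A$ consist of the matrices with columns in $\Delta_p$ such that every topic has an anchor word, there are at most $p/2$ anchor words, and $\min_j\|A_{j\cdot}\|_\infty\ge1/(8p)$. This is the class of \cite{BBN}, with its two absolute constants fixed. Let $\Theta_\alpha(\tau)=\{\alpha\in\Delta_K:\|\alpha\|_0\le\tau\}$. As in \cite{BBSW,BBN}, put
\[
\kappa(A,k)=\min_{|S|\le k}\ \min_{v\ne0:\ \|v_S\|_1\ge\|v_{S^c}\|_1}\frac{\|Av\|_1}{\|v\|_1},
\qquad
\ok_k(A)=\min_{\alpha\in\Theta_\alpha(k)}\kappa\bigl(A_{\mathrm{supp}(A\alpha)},\|\alpha\|_0\bigr),
\]
where $A_J$ denotes the submatrix of rows in $J$. Taking for $S$ the $k$ largest entries of $v$ shows that
\begin{equation}\label{sparse}
\|Av\|_1\ge\ok_k(A)\|v\|_1\qquad\text{whenever }\|v\|_0\le2k .
\end{equation}
Also, $\ok_k(A)\ge\kappa(A_J,k)$ if all entries of $A_J$ are positive. We write $\|\cdot\|_{1,\infty}$ for the largest $\ell_1$ norm of a column, which is the operator norm on $\ell_1$.

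The topics can be learned only if the rest of the corpus is informative about them. We use the following condition.

\begin{assumption}\label{ass}
Documents $3,\dots,n$ are divided into $K$ fixed and known groups, whose sizes differ by at most one. Let the $k$th column of $\oT$ be the average weight vector of group $k$. Then $\oT_{kk}\ge9/10$ for all $k$. Moreover, there is an unknown partition of $[K]$ into sets of size at most three such that $\oT_{kl}=0$ unless $k$ and $l$ lie in the same set.
\end{assumption}

The corpus of single-topic documents used to prove \eqref{old} is the case $\oT=I$. Let $\Theta(\tau,\kappa)$ be the set of pairs $(A,T)$ for which $A\in\Theta_A$, $\ok_{5\tau}(A)\ge\kappa$, all $\alpha^{(i)}$ lie in $\Theta_\alpha(\tau)$, and Assumption~\ref{ass} holds. Define
\[
\fR=\inf_{\wh W}\ \sup_{(A,T)\in\Theta(\tau,\kappa)}\EE\,|\wh W-W| .
\]
A lower bound on $\fR$ remains valid if Assumption~\ref{ass} is dropped, or if only $\ok_\tau(A)\ge\kappa$ is required. We assume from now on that
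\begin{equation}\label{standing}
3\le\tau\le K,\quad K\ge4,\quad n\ge K+2,\quad N\ge2,\quad p\ge C_0K,\quad 0<\kappa\le c_0,
\end{equation}
where $C_0,c_0>0$ depend only on $\Lambda$.

\subsection{Finite sample upper bounds}

\begin{theorem}\label{thm:upper}
Grant \eqref{lip} and \eqref{standing}.
\begin{enumerate}
\item[(a)] Let $\wh A$ be any estimator of $A$, with columns in $\Delta_p$, computed from documents $3,\dots,n$. There is an estimator $\wh W$ such that, whenever $\ok_\tau(A)\ge\kappa$ and $\alpha^{(1)},\alpha^{(2)}\in\Theta_\alpha(\tau)$,
\[
\EE|\wh W-W|\lesssim\kappa^{-1}\bigl(\delta+\EE\|\wh A-A\|_{1,\infty}\bigr).
\]
\item[(b)] We have $\fR\lesssim(\delta+\eta)/\kappa$. There is an absolute constant $c_1>0$ such that $\fR\lesssim\delta/\kappa+\eta$ whenever $\eta\le c_1\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

Part (a) is an application of the minimum distance method of Yatracos \cite{Yat}. It does not use Assumption~\ref{ass}, so it can be combined with estimators of $A$ that need no grouping of the documents, such as those of \cite{BBW,KW}.

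\subsection{Minimax lower bounds}

\begin{theorem}\label{thm:lower}
Grant \eqref{standing}. For every metric $d$ satisfying \eqref{lip}:
\begin{enumerate}
\item[(i)] $\displaystyle\fR\gtrsim\min\Bigl\{1,\ \sqrt{\frac{pK\log p}{nN}}\Bigr\}$;
\item[(ii)] if $K\ge\tau\log^4\tau$, then $\displaystyle\fR\gtrsim\min\Bigl\{1,\ \frac1\kappa\sqrt{\frac{\tau\log(eK/\tau)}{N}},\ \frac pN\Bigr\}$;
\item[(iii)] for all $\tau$, $\displaystyle\fR\gtrsim\min\Bigl\{\frac1{\log\tau},\ \frac1{\kappa\vee p^{-1/2}}\sqrt{\frac{\tau}{N\log\tau}}\Bigr\}$.
\end{enumerate}
Parts (ii) and (iii) hold even if $A$ is revealed to the statistician.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

Under \eqref{standing}, parts (i) and (iii) already imply \eqref{old}. Parts (i) and (ii), Theorem~\ref{thm:upper} and the trivial bound $W\le\Lambda$ give the exact rate.

\begin{corollary}\label{cor}
Grant \eqref{lip} and \eqref{standing}. Suppose that
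\[
K\ge\tau\log^4\tau,\qquad N\le p\vee\frac{\kappa^2p^2}{\tau\log(eK/\tau)},\qquad\eta\le c_1\kappa .
\]
Then
\[
\fR\asymp1\wedge\left(\frac1\kappa\sqrt{\frac{\tau\log(eK/\tau)}{N}}+\sqrt{\frac{pK\log p}{nN}}\right).
\]
If $\kappa\asymp1$, the condition on $\eta$ can be omitted.
\end{corollary}

\begin{remark}[Relation to earlier lower bounds]
The bound \eqref{old} is derived from a model in which discrete measures are sampled directly. For that model, \cite[Remark 3]{BBN} asks whether the factor $\sqrt{\log}$ separating its bound from the total variation rate is spurious. It is: take the ratio of the two tolerances to be $2\Lambda$ in the tolerant testing bound of Canonne, Jain, Kamath and Li \cite{CJKL}. Direct sampling cannot, however, produce the growing logarithms or the factor $1/\kappa$ in Theorem~\ref{thm:lower}.

Our proofs use moment matching in the manner of \cite{LNS,CL}. Priors with bounded mean and a range quadratic in the number of matched moments appear in Wu and Yang \cite{WY}. The use of a multiplicative gap to treat all metrics satisfying \eqref{lip} is taken from \cite{BBN}. We control the condition number with expanders, following Berinde et al.\ \cite{BGIKS}, and we hide a single coordinate by the classical mixture argument \cite{IS}. Part (i) uses the fact that the weights of documents $3,\dots,n$ are unknown, whereas the proof of \eqref{old} reveals them.
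\end{remark}

\begin{remark}[Long documents]
Some restriction on $N$ is needed in part (ii), at least when $A$ is known. Let $\wh S$ be the set of topics whose anchor words occur in a document with weights $\alpha$. Then $\wh S\subseteq\mathrm{supp}(\alpha)$, and the expected weight outside $\wh S$ is at most $\sum_k\alpha_ke^{-N\alpha_k/(8p)}\le8p\tau/N$. Restricting the estimator of Theorem~\ref{thm:upper}(a) and its test functions to $\wh S$ removes the union bound over supports, and gives risk $\lesssim\kappa^{-1}(\sqrt{\tau/N}+p\tau/N)$. The factor $\log(eK/\tau)$ thus disappears once $N\ge p^2\tau$.
\end{remark}

\begin{remark}[What remains open]
We do not determine the rate when $K<\tau\log^4\tau$. There, for $\kappa\ge p^{-1/2}$ and $\kappa^2N\ge\tau\log\tau$, part (iii) and Theorem~\ref{thm:upper} differ in the first term by the factor $\sqrt{\log\tau\,\log(eK/\tau)}$. We also do not determine it for documents longer than Corollary~\ref{cor} allows, or for small $\kappa$ with $\eta>c_1\kappa$.
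\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

In both parts $\wh W$ is the distance between the measures $\sum_k\wh\alpha^{(i)}_k\delta_{\wh A_k}$, $i=1,2$. By the triangle inequality and \eqref{lip},
\begin{equation}\label{plug}
|\wh W-W|\le\Lambda\Bigl(\|\wh A-A\|_{1,\infty}+\tfrac12\sum_{i=1}^2\|\wh\alpha^{(i)}-\alpha^{(i)}\|_1\Bigr).
\end{equation}
We treat one of the two documents, with weights $\alpha$ and word frequencies $X$.

For a $p\times K$ matrix $D$, let $\Phi(D,k)=\{\mathrm{sign}(Dv):\|v\|_0\le k\}$, with $\mathrm{sign}(0)=1$. For $\Phi=\Phi(D,k)$, put $\|x\|_\Phi=\max_{\phi\in\Phi}|\phi^\top x|$. Then $\|x\|_\Phi\le\|x\|_1$, with equality if $x=Dv$ and $\|v\|_0\le k$.

\begin{lemma}\label{lem:vc}
Let $D$ be fixed, $k\le6\tau$ and $\Phi=\Phi(D,k)$. If each of $Z_1,\dots,Z_K$ is the empirical distribution of at least $N/3$ independent words, then $\EE\max_l\|Z_l-\EE Z_l\|_\Phi\lesssim\delta$.
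\end{lemma}
\begin{proof}
Fix $l$ and a set $S$ of size $k\wedge K$. As $v$ ranges over vectors supported in $S$, the sets $\{j:(Dv)_j\ge0\}$ form a class of VC dimension at most $k$. By symmetrization and chaining \cite[Chapters 3 and 4]{DL}, the largest deviation of $Z_l$ over this class has mean at most $C\sqrt{k/N}$; identical distributions are not needed for this. By the bounded differences inequality, the deviation is sub-Gaussian about its mean with variance factor $C/N$. It remains to take the maximum over the $K\binom K{k\wedge K}\le\exp\{7\tau\log(eK/\tau)\}$ pairs $(l,S)$.
\end{proof}

\subsection{Proof of part (a)}

Let $\Phi=\Phi(\wh A,2\tau)$, and let $\wh\alpha$ minimize $\|X-\wh A\alpha'\|_\Phi$ over $\alpha'\in\Theta_\alpha(\tau)$. With $v=\wh\alpha-\alpha$ and $e=\|\wh A-A\|_{1,\infty}$, inequality \eqref{sparse} gives
\[
\kappa\|v\|_1\le\|\wh Av\|_1+2e=\|\wh Av\|_\Phi+2e\le2\|X-\wh A\alpha\|_\Phi+2e\le2\|X-A\alpha\|_\Phi+4e .
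\]
Apply Lemma~\ref{lem:vc} conditionally on $\wh A$, and then \eqref{plug}. \qed

\subsection{Proof of part (b)}

Split the words of each of documents $3,\dots,n$ at random into two halves, of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Pooling each half within groups gives two independent frequency matrices $\wh R,\wh R'$ with mean $R=A\oT$. Each of their columns is based on at least $(N/3)\vee(nN/(9K))$ independent words. Put
\[
\omega=\sqrt p\,\max_{j,k}\Bigl|\sqrt{\wh R_{jk}}-\sqrt{R_{jk}}\Bigr| .
\]
Bernstein's inequality and a union bound give
\begin{equation}\label{tail}
\PP(\omega>x)\le2p^2\exp\{-cx^2nN/(pK)\},\qquad\text{hence}\qquad\EE\omega\lesssim\eta .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\wh R-R\|_{1,\infty}\le2\omega$.

\paragraph{Estimation of $A$ and $\oT$.}
Consider pairs $(A',T')$ of matrices with probability vectors as columns, such that every topic of $A'$ has an anchor word of probability at least $1/(8p)$ and $T'$ satisfies the conditions on $\oT$ in Assumption~\ref{ass}. This set is compact and contains $(A,\oT)$. Let $(\wh A,\wh T)$ minimize $\max_{j,k}|\wh R_{jk}^{1/2}-(A'T')_{jk}^{1/2}|$ over it. We claim that
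\begin{equation}\label{AT}
\|\wh A-A\|_{1,\infty}+\|\wh T-\oT\|_{1,\infty}\le C\omega .
\end{equation}
We may assume $\omega\le1$. The entries of $\wh A\wh T$ and $R$ have square roots within $2\omega/\sqrt p$ of each other, so $\|\wh A\wh T-R\|_{1,\infty}\le4\omega$.

The matrices $\oT,\wh T,I$ are within $1/5$ of one another in $\|\cdot\|_{1,\infty}$, so their inverses have norm at most $5/4$. Consequently $F=\oT\wh T^{-1}-I$ and $F'=\wh T\oT^{-1}-I$ have norm at most $1/4$. Each column of $F$ sums to zero and has at most eight nonzero entries off the diagonal. Furthermore,
\begin{equation}\label{ident}
\wh A=A(I+F)+(\wh A\wh T-R)\wh T^{-1}.
\end{equation}
Let $j$ be an anchor word of topic $k$ in $A$. All entries of row $j$ of $R$ are at most $A_{jk}$, and $A_{jk}\ge1/(8p)$. So every entry of row $j$ of $\wh A\wh T-R$ is at most
\[
\frac{2\omega}{\sqrt p}\Bigl(2\sqrt{A_{jk}}+\frac{2\omega}{\sqrt p}\Bigr)\le C\omega A_{jk}
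\]
in absolute value. Since $\wh A\ge0$, row $j$ of \eqref{ident} yields $F_{kl}\ge-C\omega$ for $l\ne k$. Exchanging the roles of the two pairs gives $F'_{kl}\ge-C\omega$. As $F+F'=-FF'$, we obtain $|F_{kl}|\le|(FF')_{kl}|+C\omega$ for $k\ne l$. Summing over the nonzero entries of a column,
\[
\|F\|_{1,\infty}\le2\|F\|_{1,\infty}\|F'\|_{1,\infty}+16C\omega\le\tfrac12\|F\|_{1,\infty}+16C\omega .
\]
Now \eqref{AT} follows from \eqref{ident} and $\oT-\wh T=F\wh T$. Together with \eqref{tail} and part (a), this proves $\fR\lesssim(\delta+\eta)/\kappa$.

\paragraph{Estimation of the weights when $\eta\le c_1\kappa$.}
The vector $\beta=\oT^{-1}\alpha$ satisfies $\EE X=R\beta$ and belongs to $\mathcal B=\{\beta':\|\beta'\|_0\le3\tau,\ \|\beta'\|_1\le5/4\}$. Let $\Phi=\Phi(\wh R,6\tau)$, let $\wh\beta$ minimize $\|X-\wh R'\beta'\|_\Phi$ over $\mathcal B$, and let $\wh\alpha$ be an $\ell_1$ projection of $\wh T\wh\beta$ on $\Delta_K$. Put $v=\wh\beta-\beta$ and $Z=\max_k\|\wh R'_k-R_k\|_\Phi$.

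The vector $\oT v=\oT\wh\beta-\alpha$ is $10\tau$-sparse, so \eqref{sparse} gives $\|Rv\|_1\ge\frac45\kappa\|v\|_1$. On the event $\omega\le\kappa/10$,
\[
\|Rv\|_\Phi\ge\|\wh Rv\|_1-2\omega\|v\|_1\ge\|Rv\|_1-4\omega\|v\|_1\ge\tfrac25\kappa\|v\|_1 .
\]
On the other hand,
\[
\|Rv\|_\Phi\le\|\wh R'v\|_\Phi+\tfrac52Z\le2\|X-\wh R'\beta\|_\Phi+\tfrac52Z\le2\|X-R\beta\|_\Phi+5Z .
\]
By Lemma~\ref{lem:vc}, applied conditionally on $\wh R$, the right side has mean $\lesssim\delta$.

Let $y=\kappa^2nN/(pK)$, so that $y\ge c_1^{-2}\log p$. For $c_1$ small, \eqref{tail} gives $\PP(\omega>\kappa/10)\lesssim(py)^{-1/2}\le\delta/\kappa$. Since always $\|v\|_1\le5/2$, we conclude that $\EE\|v\|_1\lesssim\delta/\kappa$. Finally,
\[
\|\wh\alpha-\alpha\|_1\le2\|v\|_1+\tfrac52\|\wh T-\oT\|_{1,\infty},
\]
and \eqref{plug}, \eqref{tail} and \eqref{AT} complete the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

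\subsection{Lemmata used in the proof}

The four lemmata below are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:priors}
Let $\Pi_0,\Pi_1$ be priors on $\Theta(\tau,\kappa)$ under which $W$ takes values in one interval of length $w$. Let $\PP_0,\PP_1$ be the corresponding marginal laws of the data. Then
\[
2\fR\ge|\EE_{\Pi_0}W-\EE_{\Pi_1}W|-w\|\PP_0-\PP_1\|_1 .
\]
\end{lemma}

\begin{lemma}\label{lem:kernel}
Let $r$ and $r+x_\iota$, for $\iota$ in a finite set, be probability vectors, with each $x_\iota$ supported in the support of $r$. Let $\Gamma$ be a symmetric matrix such that
\[
N\sum_j\frac1{r_j}\Bigl(\sum_\iota z_\iota x_{\iota j}\Bigr)^2\le z^\top\Gamma z\qquad\text{for all real vectors }z .
\]
Then, for every real vector $\nu$,
\[
\Bigl\|\sum_\iota\nu_\iota(r+x_\iota)^{\otimes N}\Bigr\|_1^2\le\sum_{\iota,\iota'}\nu_\iota\nu_{\iota'}e^{\Gamma_{\iota\iota'}} .
\]
\end{lemma}

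\begin{lemma}\label{lem:moments}
Let $L\ge1$ be an integer and $0<2h\le h'\le1/4$. There are random variables $U_0\in\{0,h',1^2,\dots,L^2\}$ and $U_1\in\{h,1^2,\dots,L^2\}$ whose first $L$ moments agree, such that
\[
\PP(U_0=0)\ge\tfrac14,\qquad\PP(U_1=h)\ge\tfrac14,\qquad\PP(U_0=h')\le4h/h',
\]
and each of $U_0,U_1$ equals $i^2$ with probability at most $4hh'/i^4$.
\end{lemma}

\begin{lemma}\label{lem:tags}
Put $b=2000\tau$ and $m=16b\lceil K/\tau\rceil$. For any partition of $[K-1]$ into cells of size at most $2\tau$, there is a matrix $B$ with columns $B_1,\dots,B_{K-1}\in\Delta_m$ such that:
\begin{enumerate}
\item[(a)] $\|Bv\|_1\ge\|v_S\|_1-\frac14\|v\|_1$ for all $v$ and all $|S|\le5\tau$;
\item[(b)] $m\|B_k\|_2^2=b$, and distinct columns in the same cell have disjoint supports;
\item[(c)] columns in different cells satisfy $|m\langle B_k,B_l\rangle-1|\le b\zeta$, where $\zeta=\sqrt{\tau\log(K)/K}$.
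\end{enumerate}
\end{lemma}

We will also use the following consequence of $i!\ge(i/e)^i$:
\begin{equation}\label{series}
\sum_{i>L}\lambda^i/i!\le4^{-L}\qquad\text{for }0\le\lambda\le L/(4e).
\end{equation}

\subsection{A template for the topic matrix}

Set $a=1/(8p)$, $\varrho=2^{-11}$, $\ep_0=2^{-12}/\Lambda$ and $c_0=\ep_0/32$. Take $C_0$ large enough that $\Lambda(\ep_0+p^{-1/2})\le\varrho$.

Given $1\le G\le K$, take a Sylvester--Hadamard matrix of order $\ell\in(G,2G]$ and distinct nonconstant rows $\chi_1,\dots,\chi_G$ of it. The probability vectors $\pi_0=\mathbf 1/\ell$ and $\pi_{g\pm}=(\mathbf1\pm\chi_g)/\ell$ will be called \emph{locations}. Distinct locations are at $\ell_1$ distance at least one, and
\begin{equation}\label{mid}
\pi_{g+}+\pi_{g-}=2\pi_0 .
\end{equation}

We divide the dictionary into location words, tag words, rare words and filler words. For $C_0$ large, each of the first three blocks will contain at most $p/4$ words. On the four blocks, topic $k$ is
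\begin{equation}\label{template}
A_k=\Bigl(\tfrac14\pi(k),\ \ \tfrac14\{(1-\ep)u+\ep V_k\},\ \ E_k,\ \ (\tfrac12-\|E_k\|_1)\,\mathrm{Unif}\Bigr).
\end{equation}
Here $\pi(k)$ is a location, equal to $\pi_0$ for at least one $k$, and $0<\ep\le\ep_0$. The vectors $u$ and $V_k$ are probability vectors, with $\min_ju_j\ge1/p$. The vector $E_k$ is nonnegative, with $\|E_k\|_1\le p^{-1/2}/4$. Every topic will have an anchor among the rare words, and every rare word will have probability at least $a$ under some topic. Only location words and rare words can be anchors, so $A\in\Theta_A$.

The tag block $A_{\rm tag}$ has positive entries. For every $v$, the quantity $4\|A_{\rm tag}v\|_1$ is at least $|\mathbf1^\top v|$ and at least $\ep\|Vv\|_1-|\mathbf1^\top v|$. Averaging these two bounds gives
\begin{equation}\label{cond}
\ok_{5\tau}(A)\ge\tfrac{\ep}{8}\,\kappa(V,5\tau).
\end{equation}
Finally, \eqref{lip} and \eqref{template} show that
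\begin{equation}\label{dist}
d(A_k,A_l)\le\varrho\ \text{ if }\pi(k)=\pi(l),\qquad\tfrac18\le d(A_k,A_l)\le\Lambda\ \text{ otherwise}.
\end{equation}

\subsection{Proof of part (i)}

Let $\gamma=1/10$, $\sigma=(1\wedge\eta)/20$ and $M=\lceil\sqrt p\rceil$. We define hypotheses indexed by $j=0,1,\dots,M$. Put $s=\gamma$ if $j=0$ and $s=\gamma-\sigma$ otherwise. Document 1 and all documents in group 1 have weights
\[
\alpha_s=(1-s)e_1+\tfrac s2(e_3+e_4).
\]
Document 2 has weights $e_2$, and those in group $k\ge2$ have weights $e_k$. Assumption~\ref{ass} holds.

Use \eqref{template} with $G=1$ and $\ep=\ep_0$. Topics 3 and 4 have locations $\pi_{1+}$ and $\pi_{1-}$, and all other topics have location $\pi_0$. There are $K$ tag words, $u$ is uniform, $V_k=e_k$ for $k\ne1$, and
\[
V_1=\frac{(1-\gamma)e_1+\frac{\gamma-s}2(e_3+e_4)}{1-s}.
\]
Thus $V\alpha_s=\alpha_\gamma$ and $\|V_1-e_1\|_1=2(\gamma-s)/(1-s)\le1/5$. By \eqref{cond}, $\ok_{5\tau}(A)\ge\ep_0/10\ge\kappa$.

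The rare words are as follows. Each topic $k\notin\{1,3,4\}$ has one private word of probability $a$, and topic 1 has one of probability $a/(1-s)$. There are two further lists of $M$ words. Topic 3 gives probability $a$ to each word of the first list, and topic 4 does the same on the second. Under hypothesis $0$, no other topic uses these words. Under hypothesis $j\ge1$, topic 1 gives probability $a\sigma/(2(1-s))$ to all of them except the $j$th word of each list, and those two words remain anchors. In all cases $\|E_k\|_1\le Ma\le p^{-1/2}/4$. So every hypothesis lies in $\Theta(\tau,\kappa)$.

\paragraph{Separation.}
Only topic 1 depends on $j$; call it $A_1^j$. For $j\ge1$, the tag block contributes at most $\ep_0\sigma$ to $\|A_1^j-A_1^0\|_1$, and the rare and filler blocks contribute at most $2Ma\sigma$ each. Hence $d(A_1^j,A_1^0)\le\varrho\sigma$. Write $d_j=d(A_1^j,A_2)\le\varrho$ and $\bar d=\frac12\{d(A_3,A_2)+d(A_4,A_2)\}\in[1/8,\Lambda]$. Since $\balpha^{(2)}$ is a point mass, the target is $W_j=(1-s)d_j+s\bar d$. Therefore
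\[
W_0-W_j=\sigma(\bar d-d_j)+(1-\gamma)(d_0-d_j)\in[\sigma/16,\,2\Lambda\sigma].
\]

\paragraph{Indistinguishability.}
Only the $N'\le3nN/K$ words of document 1 and group 1 have a law that depends on $j$. Let $r$ be their law under hypothesis $0$; it gives probability $\gamma a/2$ to each listed word. By \eqref{mid} and the choices above, their law under hypothesis $j$ is $r+x_j$, where $x_j$ removes $a\sigma/2$ from the $j$th word of each list and spreads $a\sigma$ over the filler words. The filler words have total probability at least $1/4$. So Lemma~\ref{lem:kernel} applies, with $N'$ in place of $N$, with $x_0=0$, with row and column $0$ of $\Gamma$ equal to zero, and with
\[
\Gamma_{jj'}=t_1\mathbf 1\{j=j'\}+t_2\quad(j,j'\ge1),\qquad t_1=10N'a\sigma^2\le\tfrac14\log p,\qquad t_2=4N'a^2\sigma^2\le t_1/p .
\]
Let $\Pi_0$ be hypothesis $0$ and let $\Pi_1$ be uniform on the others. Then
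\[
\|\PP_0-\PP_1\|_1^2\le e^{t_2}\Bigl(1+\frac{e^{t_1}-1}{M}\Bigr)-1\le Cp^{-1/4}.
\]
For $C_0$ large, Lemma~\ref{lem:priors} with $w=2\Lambda\sigma$ gives $\fR\gtrsim\sigma$. \qed

\subsection{A family of weights for parts (ii) and (iii)}

Let $G,q\ge1$ satisfy $2Gq+1\le K$. Label one topic $0$, and label $2Gq$ others $(g,l,\pm)$, with $g\in[G]$ and $l\in[q]$. Topic $(g,l,\pm)$ has location $\pi_{g\pm}$, and all remaining topics have location $\pi_0$.

Apply Lemma~\ref{lem:tags} to the topics other than $0$. If $q\le\tau$, let the $2q$ topics with a common $g$ form a cell; all other cells are singletons. In \eqref{template} take $m+1$ tag words and
\[
V=\begin{pmatrix}1&0\\0&B\end{pmatrix},\qquad u=\Bigl(\frac12,\frac1{2m},\dots,\frac1{2m}\Bigr),\qquad\ep=32\kappa,\qquad E_k=ae_k .
\]
The inequality in Lemma~\ref{lem:tags}(a) holds for $V$ as well. So $\kappa(V,5\tau)\ge1/4$, and $\ok_{5\tau}(A)\ge\kappa$ by \eqref{cond}. This matrix $A$ stays fixed, and each group of documents consists of pure documents on its own topic.

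For a nonnegative $G\times q$ array $\theta$ with entrywise norm $\|\theta\|_1\le1/2$, let
\[
\alpha(\theta)=(1-2\|\theta\|_1)e_0+\sum_{g,l}\theta_{gl}\bigl(e_{(g,l,+)}+e_{(g,l,-)}\bigr).
\]
Document 1 has weights $\alpha(\theta)$ with $\theta$ random, and document 2 has weights $\alpha(\theta')$ with $\theta'$ fixed. Only document 1 is informative about $\theta$.

Put $\Psi=\sum_g|\sum_l(\theta_{gl}-\theta'_{gl})|$. The laws of the location under the two weight vectors are at total variation distance between $\Psi$ and $2\Psi$. The weight vectors themselves are at total variation distance at most $2\|\theta-\theta'\|_1$. For an upper bound on $W$, leave their common mass in place and move as much as possible of the rest within locations. With \eqref{dist}, this gives
\begin{equation}\label{W}
\frac\Psi8\le W\le\min\bigl\{2\Lambda\Psi+2\varrho\|\theta-\theta'\|_1,\ 2\Lambda\|\theta-\theta'\|_1\bigr\}.
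\end{equation}

Let $r(\theta)=A\alpha(\theta)$. By \eqref{mid}, its location and filler blocks do not depend on $\theta$. Its rare block is $a\alpha(\theta)$, and its tag block is at least $u/8$ entrywise. Suppose $q\le\tau$, and let $x$ be the change in the tag block caused by adding $z\in\RR^q$ to one row of $\theta$. Lemma~\ref{lem:tags}(b) gives
\begin{equation}\label{chi}
\sum_j\frac{x_j^2}{u_j/8}=\ep^2\Bigl\{4\Bigl(\sum_lz_l\Bigr)^2+2b\|z\|_2^2\Bigr\}\le3b\ep^2\|z\|_2^2 .
\end{equation}

\subsection{Proof of part (iii)}

Take $q=1$ and $G=\lfloor(\tau-1)/2\rfloor\ge\tau/4$. Apply Lemma~\ref{lem:moments} with $h'=1/4$, $h=(1280\Lambda)^{-2}$ and $L=\lceil C\log\tau\rceil$, where $C$ is so large that $2\Lambda G2^{-L}\le\sqrt h/(128L)$. For $i=0,1$, let $X_i$ be $\sqrt{U_i}/L$ multiplied by an independent random sign. These variables lie in $[-1,1]$, their first $L$ moments agree, and
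\[
\EE|X_1|\ge\frac{\sqrt h}{4L},\qquad\EE|X_0|\le\frac{10h}L .
\]
Let $\mu\le1/(8G)$ and $\theta'_g=1/(8G)$. Under $\Pi_i$, the entries of $\theta$ are independent copies of $1/(8G)+\mu X_i$. All weight vectors are $\tau$-sparse. By \eqref{W}, $W\le2\Lambda\mu G$ and
\[
\EE_{\Pi_1}W-\EE_{\Pi_0}W\ge\frac{\mu G}L\Bigl(\frac{\sqrt h}{32}-20\Lambda h\Bigr)=\frac{\mu G\sqrt h}{64L}.
\]

We pass from $\Pi_0$ to $\Pi_1$ one entry at a time, conditioning on the other entries. At step $g$, use Lemma~\ref{lem:kernel} with $r$ equal to $r(\theta)$ at $\theta_g=1/(8G)$. A change $z$ in $\theta_g$ contributes at most $3b\ep^2z^2$ to $\sum_jx_j^2/r_j$ through the tag words, by \eqref{chi}. Through the rare words it contributes at most $a(16G+8)z^2\le2\tau z^2/p$, because topic $0$ has weight at least $1/2$. We may therefore take $\Gamma_{XX'}=tXX'$, with $t=N\mu^2(3b\ep^2+2\tau/p)$.

Let $\mu\le1/(8G)$ be as large as possible subject to $t\le L/(4e)$. By \eqref{series}, the squared $\ell_1$ distance at each step is at most
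\[
\sum_{i\ge0}\frac{t^i}{i!}\bigl(\EE X_0^i-\EE X_1^i\bigr)^2\le4^{-L}.
\]
Hence $\|\PP_0-\PP_1\|_1\le G2^{-L}$, and Lemma~\ref{lem:priors} gives
\[
\fR\gtrsim\frac{\mu G}L\gtrsim\min\Bigl\{\frac1L,\ \sqrt{\frac{\tau}{NL(\kappa^2+1/p)}}\Bigr\}. \tag*{\qedsymbol}
\]

\subsection{Proof of part (ii)}

For $K$ below any constant $K_0$, part (iii) gives $\fR\gtrsim\min\{1,\kappa^{-1}N^{-1/2},\sqrt{p/N}\}$, which implies the claim. So assume $K\ge K_0$, with $K_0$ large in terms of $\Lambda$. For a small constant $c_2>0$, define $\mu$ by
\[
\mu\tau=c_2\min\{1,\ \delta/\kappa,\ p/N\}.
\]
We must show that $\fR\gtrsim\mu\tau$. Note that
\begin{equation}\label{snr}
bN\ep^2\mu^2\le Cc_2^2\log(eK/\tau).
\end{equation}

All arrays below satisfy $\|\theta\|_1\le\mu\tau/2$. Let $\tilde r(\theta)$ be obtained from $r(\theta)$ by moving the mass of all rare words to the anchor word of topic $0$. Then $\|r(\theta)-\tilde r(\theta)\|_1=4a\|\theta\|_1$, so $\|r(\theta)^{\otimes N}-\tilde r(\theta)^{\otimes N}\|_1\le c_2$. Writing $\widetilde\PP_i=\EE_{\Pi_i}\tilde r(\theta)^{\otimes N}$, we have
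\begin{equation}\label{tilde}
\|\PP_0-\PP_1\|_1\le\|\widetilde\PP_0-\widetilde\PP_1\|_1+2c_2 .
\end{equation}
Only the tag block of $\tilde r(\theta)$ depends on $\theta$.

In each of two cases we construct priors whose mean values of $W$ differ by at least $\mu\tau/2560$, under which $W\le2\Lambda\mu\tau$, and for which $\|\widetilde\PP_0-\widetilde\PP_1\|_1\to0$ uniformly as $K\to\infty$. Lemma~\ref{lem:priors} and \eqref{tilde} then finish the proof, for $c_2$ small and $K_0$ large.

\paragraph{Case 1: $K\ge\tau^6$.}
Take $G=2$ and $q=\lfloor(K-1)/4\rfloor>\tau$, so that all cells are singletons. Let $k_0=\lfloor(\tau-1)/2\rfloor\ge\tau/4$. The array $\theta'$ has one nonzero entry, equal to $k_0\mu$, in row 1. Under $\Pi_i$, the array $\theta$ is the sum of $k_0$ independent spikes of height $\mu$, each at a uniform position in row $i+1$. All weight vectors are $\tau$-sparse. By \eqref{W}, we have $W\le4\varrho k_0\mu$ under $\Pi_0$, and $k_0\mu/4\le W\le4\Lambda k_0\mu$ under $\Pi_1$. The required separation follows.

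Move the spikes from row 1 to row 2 one at a time, conditioning on the others. If the current spike is at $(g,l)$, then $\tilde r(\theta)=r+x_{gl}$, where
\[
x_{gl}=\frac{\ep\mu}4\,y_{gl},\qquad y_{gl}=B_{(g,l,+)}+B_{(g,l,-)}-\frac2m\mathbf1,
\]
is supported on the last $m$ tag words. The probability vector $r$ does not depend on $(g,l)$, and it is at least $1/(16m)$ on those words. So Lemma~\ref{lem:kernel} applies with $\Gamma_{gl,g'l'}=N\ep^2\mu^2m\langle y_{gl},y_{g'l'}\rangle$.

Put $t=4bN\ep^2\mu^2$. By \eqref{snr}, $t\le\frac12\log K$ for $c_2$ small. By Lemma~\ref{lem:tags}(b) and (c), the diagonal entries of $\Gamma$ are at most $t$, and the others are at most $t\zeta$ in absolute value, where $\zeta\le K^{-5/12}\sqrt{\log K}$. Let $\nu$ be the difference of the uniform laws on the two rows. It has total mass zero, so the squared distance at each step is at most
\[
\sum_{\iota,\iota'}\nu_\iota\nu_{\iota'}\bigl(e^{\Gamma_{\iota\iota'}}-1\bigr)\le\frac{2e^t}q+4(e^{t\zeta}-1)\le CK^{-5/12}\log^2K .
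\]
There are at most $\tau\le K^{1/6}$ steps, so $\|\widetilde\PP_0-\widetilde\PP_1\|_1\le CK^{-1/24}\log K$.

\paragraph{Case 2: $\tau\log^4\tau\le K<\tau^6$.}
Here $\tau\to\infty$ with $K$, and all inequalities below are meant for large $\tau$. Put
\[
H=\lceil2^{13}\Lambda\rceil,\qquad G=\Bigl\lfloor\frac\tau{10H^2}\Bigr\rfloor,\qquad q=\Bigl\lfloor\tau^{1/4}\wedge\frac K\tau\Bigr\rfloor,\qquad L=\lceil3\log\tau\rceil .
\]
Then $2Gq+1\le K$, $L^4\le Cq$ and $\log q\gtrsim\log(eK/\tau)$. Apply Lemma~\ref{lem:moments} with $h=1/H$ and $h'=2h$. It gives $\EE|U_1-h|\le14h^2$, and hence $\EE U_0=\EE U_1\le2h$.

For $i\in\{0,1\}$, generate a binary $G\times q$ array $\xi$ with independent rows as follows. For each row, draw a copy of $U_i$ and set $\rho_i=H^3U_i/q$, which is at most $\bar\rho:=H^3L^2/q\le1$. Given $\rho_i$, fill the row with independent Bernoulli$(\rho_i)$ entries. Let $J_g$ be the sum of row $g$, so that $\EE J_g\le2H^2$. Whichever of the two laws is used for each row, Hoeffding's inequality gives
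\begin{equation}\label{hoef}
\PP\Bigl(\sum_gJ_g>\frac\tau4\Bigr)\le\exp\Bigl(-\frac{2(\tau/20)^2}{Gq^2}\Bigr)\le e^{-\sqrt\tau/200}.
\end{equation}

Let $\theta'$ have first column equal to $H^2\mu$ and all other entries zero. The prior $\Pi_i$ sets $\theta=\mu\xi$ if $\sum_gJ_g\le\tau/3$, and $\theta=\theta'$ otherwise. All weight vectors are $\tau$-sparse, and $W\le\Lambda\mu\tau$ by \eqref{W}.

For $i=1$ we have
\[
\EE|J_g-H^2|\le\sqrt{\EE J_g}+H^3\EE|U_1-h|\le16H,\qquad\EE\|\theta-\theta'\|_1\le3\mu GH^2 .
\]
So \eqref{W} gives
\[
\EE_{\Pi_1}W\le\mu G(32\Lambda H+6\varrho H^2)\le\mu GH^2/128 .
\]
For $i=0$, each row is empty with probability at least $1/4$. So \eqref{W} and \eqref{hoef} give
\[
\EE_{\Pi_0}W\ge\tfrac18\mu GH^2\bigl(\tfrac14-e^{-\sqrt\tau/200}\bigr)\ge\mu GH^2/64 .
\]
Since $GH^2\ge\tau/20$, the two means differ by at least $\mu\tau/2560$.

Now change the law of the rows one at a time. At step $g$, condition on the other rows and suppose that their total is at most $\tau/4$. As $q\le\tau/12$, we then have $\theta=\mu\xi$ whatever row $g$ may be. Let $r$ be $\tilde r(\theta)$ with row $g$ set to zero. By \eqref{chi}, Lemma~\ref{lem:kernel} applies to the possible rows $z\in\{0,1\}^q$, with $\Gamma_{zz'}=t\langle z,z'\rangle$ and $t=3bN\ep^2\mu^2$. By \eqref{snr}, $t\le\frac18\log q$ for $c_2$ small.

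For independent rows $z,z'$ with Bernoulli parameters $\rho,\rho'$,
\[
\EE e^{t\langle z,z'\rangle}=\{1+\rho\rho'(e^t-1)\}^q .
\]
The squared distance between the two conditional laws is therefore at most
\[
\sum_{k=0}^q\binom qk(e^t-1)^k\bigl(\EE\rho_0^k-\EE\rho_1^k\bigr)^2\le\sum_{k>L}\frac{(qe^t\bar\rho^{\,2})^k}{k!}\le4^{-L}.
\]
The last step uses \eqref{series}, which applies because
\[
qe^t\bar\rho^{\,2}\le H^6L^4q^{-7/8}\le CLq^{-1/8}\le L/(4e).
\]
Summing over the steps, and using \eqref{hoef} for the excluded event, we obtain
\[
\|\widetilde\PP_0-\widetilde\PP_1\|_1\le\tau\bigl(2^{-L}+2e^{-\sqrt\tau/200}\bigr)\longrightarrow0 .
\]
This completes the proof of Theorem~\ref{thm:lower}. \qed

\section{Proofs of the technical lemmata}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:priors}]
Projecting $\wh W$ on the interval does not increase its loss under either prior. After projection, $|\EE_{\PP_0}\wh W-\EE_{\PP_1}\wh W|\le w\|\PP_0-\PP_1\|_1$. Also, $|\EE_{\PP_i}\wh W-\EE_{\Pi_i}W|$ is at most the maximal risk of the original estimator, for $i=0,1$. The triangle inequality gives the claim.
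\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $\Sigma_{\iota\iota'}=\sum_jx_{\iota j}x_{\iota'j}/r_j$. By the Cauchy--Schwarz inequality with respect to $r^{\otimes N}$, the left side is at most
\[
\sum_{\iota,\iota'}\nu_\iota\nu_{\iota'}(1+\Sigma_{\iota\iota'})^N=\sum_k\binom Nk\nu^\top\Sigma^{\circ k}\nu,
\]
where $\circ k$ denotes the entrywise power. By hypothesis $0\preceq N\Sigma\preceq\Gamma$. The Schur product theorem then gives $0\preceq(N\Sigma)^{\circ k}\preceq\Gamma^{\circ k}$. Now use $\binom Nk\le N^k/k!$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
On the nodes $z\in\{0,h,h',1^2,\dots,L^2\}$, define
\[
w_z=\frac{hh'(L!)^2}{\prod_{z'\ne z}(z'-z)} .
\]
These are the weights of a divided difference on $L+3$ nodes, so $\sum_zw_zz^k=0$ for $0\le k\le L$. Direct calculation gives $w_0=1$, $w_h\le-1$ and
\[
0<w_{h'}=\frac h{h'-h}\prod_{i=1}^L\Bigl(1-\frac{h'}{i^2}\Bigr)^{-1}\le\frac{4h}{h'} .
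\]
Moreover, $i^2\prod_{l\ne i}|l^2-i^2|=\frac12(L+i)!(L-i)!\ge\frac12(L!)^2$, so that
\[
|w_{i^2}|\le\frac{2hh'}{(i^2-h)(i^2-h')}\le\frac{4hh'}{i^4} .
\]
The positive and negative parts of $w$ have the same total mass, which therefore lies in $[1,4]$. Normalize them to obtain the laws of $U_0$ and $U_1$, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tags}]
Let $Q=\lceil K/\tau\rceil$, and divide the $m$ words into $16Q$ blocks of size $b$. Independently for each block and each cell, choose a uniformly random injection of the cell into the block. Let $B_k$ be uniform on the $16Q$ words assigned to $k$. Property (b) holds by construction.

For $k,l$ in different cells, $m\langle B_k,B_l\rangle/b$ is an average of $16Q$ independent Bernoulli$(1/b)$ variables. By Hoeffding's inequality and a union bound, (c) fails with probability at most $K^2e^{-32Q\zeta^2}\le K^{-2}$.

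Let $\mathcal N(S)$ be the union of the supports of the columns in $S$. We claim that, with probability at least $5/6$,
\begin{equation}\label{expand}
16Q|S|-|\mathcal N(S)|\le Q|S|\qquad\text{for all }|S|\le10\tau .
\end{equation}
Fix $S$ of size $i$, and reveal its $16Qi$ words one at a time. Each repeats an earlier word with conditional probability at most $i/(b-i)\le2i/b$. So at least $Qi$ repetitions occur with probability at most $(32ei/b)^{Qi}\le(i/(20\tau))^{Qi}$. For $i\le10\tau$,
\[
\frac{eK}i\Bigl(\frac i{20\tau}\Bigr)^Q\le\frac e{20}\,Q\,2^{1-Q}<\frac17 .
\]
A union bound shows that \eqref{expand} fails with probability at most $\sum_{i\ge1}7^{-i}=1/6$. Fix a realization that satisfies (c) and \eqref{expand}.

We deduce (a) by the argument of \cite{BGIKS}. Reorder the columns so that $|v_1|\ge|v_2|\ge\cdots$. It suffices to treat $S=[k]$ with $k=5\tau\wedge(K-1)$. Let $\omega_l$ be the number of words of column $l$ that also belong to some column $l'<l$ with $l'\le k$.

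For $i\le k$, \eqref{expand} gives $\sum_{l\le i}\omega_l\le Qi$. For $i>k$, cover $\{k+1,\dots,i\}$ by at most $i/k$ sets $S'$ of size at most $k$. Applying \eqref{expand} to each $S\cup S'$ gives $\sum_{l\le i}\omega_l\le2Qi$. Summation by parts now yields $\sum_l\omega_l|v_l|\le2Q\|v\|_1$.

On each word of $\mathcal N(S)$, bound the corresponding entry of $Bv$ from below by the contribution of the first column containing that word, minus the contributions of the others. This gives
\[
16Q\|Bv\|_1\ge\sum_{l\le k}(16Q-\omega_l)|v_l|-\sum_l\omega_l|v_l|\ge16Q\|v_S\|_1-4Q\|v\|_1,
\]
which is (a).
\end{proof}

\end{document}
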